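# Convex Domains, Condorcet Domains and Strategy-Proof Voting by Issues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the strategy-proof social choice functions on a class of preference domains that contains all connected domains and all domains induced by a convex set of utility functions. Suppose that every alternative is the top of some admissible order. We show that an onto rule is strategy-proof if and only if it is voting by issues: the alternatives can be described by a list of issues over which all admissible preferences are additive and single-peaked, and each issue is either left to one voter or is binary and decided by a committee. The issues, single-peakedness and the tops-only property are all derived rather than assumed. This confirms, for these domains, the conjecture that non-trivial strategy-proof choice requires a form of single-peakedness. On a convex domain, the issues can be read off from the geometry of the domain.

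We also answer a question of Puppe and Slinko. Their rules exhaust the unanimous strategy-proof rules on every connected closed Condorcet domain, but not on every maximal Condorcet domain. On an arbitrary closed Condorcet domain, the strategy-proof rules that choose among the tops are exactly those selecting the winner of pairwise committee votes.

**JEL Classification** D71, C72

**Keywords:** Social choice, strategy-proofness, convex domains, Condorcet domains, voting by issues, single-peakedness, median graphs.

## 1 Introduction

Since Gibbard (1973) and Satterthwaite (1975), social choice theory has asked which restrictions on preferences make non-manipulable voting possible, and by which rules. The classical positive answers concern single-peaked preferences on a line (Moulin, 1980) or a grid (Barberà, Gul and Stacchetti, 1993), and separable preferences (Barberà, Sonnenschein and Zhou, 1991; Le Breton and Sen, 1999). Nehring and Puppe (2007) placed results of this kind in the common framework of voting by issues. All of them start from a given description of the alternatives and from preferences that respect it. A long-standing conjecture, usually attributed to Gul, holds that this is unavoidable: non-trivial strategy-proof rules exist only if preferences are single-peaked in some sense (see Barberà, 2011, Section 6.5.2).

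Puppe and Slinko (2019) raised a related question. They constructed a family of strategy-proof rules on every closed Condorcet domain, and asked whether it contains all such rules, with or without anonymity.

The present paper treats both problems. We work with *linearly connected* domains. These include every connected domain, and every domain induced by a convex set of utility functions, in any dimension. Our main result (Theorem 1) states that, if each alternative is somebody's possible top, then every onto strategy-proof rule on such a domain is voting by issues, and every admissible preference is additive and single-peaked over these issues. This is a converse to the theory of Nehring and Puppe: the structure that they postulate is forced by strategy-proofness. In particular, a strategy-proof extension of majority rule exists only if the alternatives form a median graph.

For convex domains we obtain more (Theorem 2). There is one system of issues, determined by the two-dimensional faces of the domain, that serves for all rules. The classification thus becomes an explicit list. The Gibbard–Satterthwaite theorem and the classical characterizations mentioned above, for strict preferences on a finite set, are instances of it.

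We then turn to Condorcet domains. The question of Puppe and Slinko has a positive answer on connected domains, without anonymity (Theorem 3). In general it has a negative answer, even for anonymous onto rules on a maximal Condorcet domain (Example 5). The correct general statement is that strategy-proof rules choosing among the tops select the winner of pairwise committee votes, although these votes need not produce an order in the domain (Theorem 4).

Earlier work on the conjecture restricts either the rule or the geometry. Chatterji, Sanver and Sen (2013), Chatterji and Massó (2018) and Bonifacio, Massó and Neme (2023) derive weak forms of single-peakedness from rules that are assumed to be anonymous and tops-only. Chatterji, Roy, Sadhukhan, Sen and Zeng (2022) and Chatterji and Zeng (2023a) analyze one-dimensional domains containing two completely reversed orders. Chatterji and Zeng (2023b) take a product structure as given. Under connectedness conditions, Roy and Storcken (2019) characterize the dictatorial domains, and Hong and Kim (2023) derive the tops-only property. Closest in form to Theorem 1 is the result of Barberà, Massó and Neme (2005) for additive preferences on a subset of a cube. Our results do not subsume all of this work, since some of it covers domains that are not linearly connected, where rules need not be tops-only.

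Three ideas in our proofs come from elsewhere. The localization argument of Section 3.2 adapts Gibbard (1977). The passage from local to global incentive constraints follows Carroll (2012) and Sato (2013). The construction in Section 4 uses the description of Minkowski summands by edges and two-dimensional faces (McMullen, 1973). Minkowski summands also appear in the dictatorship theorem of Chen and Wang (2026) for strictly convex frontiers.

Section 2 introduces linearly connected domains, and Section 3 proves the main theorem. Section 4 constructs the canonical issues of a convex domain. Section 5 deals with Condorcet domains. An appendix contains the proofs of three auxiliary lemmas.

## 2 Linearly Connected Domains

### 2.1 Domains, Rules and Committees

Let $X$ be a finite set of at least two alternatives. A *domain* is a non-empty set $\mathcal D$ of strict linear orders on $X$. We write $xRy$ if $R$ ranks $x$ above $y$, and we sometimes write an order as a list, best alternative first. The top of $R$ is $\tau(R)$. The domain is *minimally rich* if every alternative is the top of one of its orders. For $Y\subseteq X$, the set of restrictions of these orders to $Y$ is $\mathcal D|_Y$.

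The voters are $N=\{1,\dots,n\}$, and a *profile* is an element $\rho=(R_1,\dots,R_n)$ of $\mathcal D^n$. A *rule*, or social choice function, is a map $F\colon\mathcal D^n\to X$. It is *strategy-proof* if $F(R_i',\rho_{-i})\,R_i\,F(\rho)$ never holds. It is *unanimous* if $F(R,\dots,R)=\tau(R)$ for all $R$, and *anonymous* if it is invariant under permutations of the voters. The following facts are standard and are proved in the appendix.

**Lemma 2.1.** *Let $F$ be strategy-proof with range $Y$.*

*a) If $F(\rho)=x$, and $xR_iz$ implies $xR_i'z$ for all $i\in N$ and $z\in Y$, then $F(\rho')=x$.*

*b) $F$ depends only on the restrictions of the orders to $Y$, and $F(R,\dots,R)$ is the $R$-best element of $Y$.*

*c) If several voters who all have the order $R$ change their reports, then $R$ does not rank the new outcome above the old one.*

A *committee* is a non-empty family $\mathcal W$ of non-empty subsets of $N$ that is closed under taking supersets. Its *dual* is the committee $\mathcal W^*=\{C : N\setminus C\notin\mathcal W\}$.

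As in Puppe and Slinko (2019), an order is *between* $R$ and $R'$ if it agrees with them on every pair on which they agree. Two distinct orders of $\mathcal D$ are *neighbors* if no third order of $\mathcal D$ is between them. This defines the *associated graph* $\Gamma_{\mathcal D}$. The domain is *connected* if neighbors always disagree on exactly one pair.

A path in $\Gamma_{\mathcal D}$ is *direct* if no pair is reversed twice along it. Any two orders of $\mathcal D$ are joined by a direct path. Indeed, if they are not neighbors, an order between them splits their disagreements into two smaller disjoint sets, and induction applies.

### 2.2 Walls and Monotone Maps

**Definition 1.** A domain $\mathcal D$ is *linearly connected* if $X$ can be identified with a subset of a finite-dimensional real vector space $V$ in such a way that

(i) every order in $\mathcal D$ is represented by a linear function on $V$, and

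(ii) for any two neighbors, the vectors $x-y$, taken over the pairs on which they disagree, are all parallel.

**Example 1 (Connected domains).** Identify the alternatives with the unit vectors of $\mathbb R^X$. Then (i) always holds, and (ii) says that $\mathcal D$ is connected. Examples are the universal domain, the single-peaked domain and the maximal single-crossing domains.

**Example 2 (Convex domains).** Call $\mathcal D$ *convex* if it consists of the orders represented by the injective members of a convex set of utility functions on $X$. Examples are additive preferences over any family of feasible bundles, Euclidean preferences with an ideal point in a convex region, and expected utility preferences over finitely many lotteries. Convex domains are often not connected, because several pairs may have to be reversed at once.

**Lemma 2.2.** *Every convex domain is linearly connected. Moreover, $V$ can be chosen so that the domain is induced by an open convex set $\mathcal U$ of linear functions on $V$.*

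The proof is in the appendix.

Fix a linearly connected domain. Pairs of alternatives with parallel differences are always reversed together. A *wall* is a parallel class $h$ of pairs on which the orders of $\mathcal D$ do not all agree. Choose a pair in $h$ and let $v_h$ be its difference vector. The *side* $s_h(R)$ of an order $R$ is $1$ if the linear functions representing $R$ are positive on $v_h$, and $0$ otherwise. For a profile $\rho$, put
$$C_h(\rho)=\{i\in N: s_h(R_i)=1\}.$$
By (ii), each edge $e$ of $\Gamma_{\mathcal D}$ *crosses* exactly one wall $h$. We denote its ends by $e^0$ and $e^1$ according to their sides. A direct path between two orders on the same side of $h$ does not cross $h$.

A map $\phi\colon\mathcal D\to V$ is *monotone* if, for every edge $e$ crossing a wall $h$, the vector $\phi(e^1)-\phi(e^0)$ is a non-negative multiple of $v_h$.

**Lemma 2.3.** *Let $\phi$ be monotone, and let the linear function $u$ represent $R\in\mathcal D$. Then $u(\phi(R))>u(\phi(R'))$ whenever $\phi(R')\ne\phi(R)$.*

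**Proof.** Follow a direct path from $R$ to $R'$. Each edge crosses its wall away from the side of $R$. So each step either leaves $\phi$ unchanged or strictly lowers $u\circ\phi$. □

The map $\tau$ is monotone. The *top graph* of $\mathcal D$ joins two distinct alternatives if they are the tops of two neighbors. Such a pair belongs to the wall crossed by these neighbors, and we call this wall *active*.

## 3 Strategy-Proofness and Voting by Issues

### 3.1 Issue Systems

**Definition 2.** An *issue system* for $\mathcal D$ is a family of non-constant maps $\pi_1,\dots,\pi_k$ on $X$, the *issues*, such that every $R\in\mathcal D$ has a utility representation
$$x\mapsto u_1(\pi_1(x))+\dots+u_k(\pi_k(x))$$
in which each $u_j$ attains its maximum on $\pi_j(X)$ only at $\pi_j(\tau(R))$.

An alternative is determined by its values on the issues. Every $R\in\mathcal D$ is *single-peaked* over the issues, in the sense of Nehring and Puppe (2007): if $x\neq y$, and $x$ agrees with $\tau(R)$ on every issue on which $x$ and $y$ differ, then $xRy$.

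**Definition 3.** A rule $F$ is *voting by issues* for a given issue system if each issue $j$ is decided in one of the following ways.

(i) It is *dictated*: there is a voter $d$ such that $\pi_j(F(\rho))=\pi_j(\tau(R_d))$ for all $\rho$.

(ii) It has two values, labeled $0$ and $1$, and there is a committee $\mathcal W_j$ such that $\pi_j(F(\rho))=1$ if and only if $\{i:\pi_j(\tau(R_i))=1\}\in\mathcal W_j$.

Not every assignment of dictators and committees yields a rule, since the chosen values must belong to some alternative. For a value $a$ of issue $j$, let $\mathcal W_j(a)$ be the family of coalitions that enforce $a$. This is $\{C:d\in C\}$ in case (i), and $\mathcal W_j$ or its dual in case (ii). A *critical pattern* specifies values $(a_j)_{j\in J}$ for some of the issues, such that no alternative has all of them, but every proper subfamily occurs in some alternative. The next lemma is due to Nehring and Puppe (2007); we include the short proof.

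**Lemma 3.1.** *Fix an issue system for a minimally rich domain.*

*a) An assignment of dictators and committees yields a rule if and only if $\bigcap_{j\in J}C_j\ne\emptyset$ for every critical pattern $(a_j)_{j\in J}$ and all $C_j\in\mathcal W_j(a_j)$.*

*b) Voting by issues is unanimous and strategy-proof on every domain of orders that are single-peaked over the issues.*

**Proof.** a) If the chosen values belong to no alternative, they contain a critical pattern. The sets of voters whose tops have the value $a_j$ then lie in $\mathcal W_j(a_j)$ and have no common member. Conversely, let such sets $C_j$ have no common member. Each voter is missing from some $C_j$. Give her a top that has all values of the pattern except the $j$th. Then the whole pattern is chosen.

b) Unanimity is clear. Suppose that a misreport changes the outcome from $x$ to $y$. On every issue that changes, $x$ agrees with the voter's true top. Hence she prefers $x$ to $y$. □

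### 3.2 Every Strategy-Proof Rule Splits along the Walls

In this subsection, $\mathcal D$ is linearly connected but need not be minimally rich. Let $F$ be strategy-proof, and let voter $i$ move along an edge $e$ that crosses $h$. If the outcome is $y$ at $e^0$ and $x\ne y$ at $e^1$, then $e^0$ prefers $y$ and $e^1$ prefers $x$. Hence in all cases
$$F(e^1,\rho_{-i})-F(e^0,\rho_{-i})=\lambda v_h\quad\text{for some }\lambda\ge0 .$$

**Lemma 3.2.** *The number $\lambda$ depends on $\rho_{-i}$ only through the set $C$ of voters $j\ne i$ with $s_h(R_j)=1$.*

**Proof.** Let voter $j\ne i$ move along an edge $f$ that crosses a wall $k\ne h$. Let $\lambda,\lambda'$ be the coefficients for $i$'s move when $j$ reports $f^0,f^1$. Let $\kappa,\kappa'$ be those for $j$'s move when $i$ reports $e^0,e^1$. Making the two moves in either order gives
$$\lambda v_h+\kappa'v_k=\kappa v_k+\lambda'v_h .$$
Since $v_h$ and $v_k$ are not parallel, $\lambda=\lambda'$. Any two orders on the same side of $h$ are joined by a path of such edges $f$. □

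We denote this number by $\lambda_i(e,C)$.

**Proposition 3.1.** *A rule $F$ on a linearly connected domain is strategy-proof if and only if*
$$F(\rho)=\sum_{i\in N}\phi_i(R_i)+\sum_h g_h(C_h(\rho))\,v_h \tag{3.1}$$
*for some monotone maps $\phi_i$ and some non-decreasing functions $g_h\colon2^N\to\mathbb R$ with $g_h(\emptyset)=0$.*

**Proof.** Under (3.1), $F$ is monotone in each voter's order. So it is strategy-proof by Lemma 2.3.

Conversely, let $F$ be strategy-proof and fix a wall $h$. Let voters $i\neq j$ move along edges $e$ and $f$ that both cross $h$. Comparing the two orders of the moves gives, for $C\subseteq N\setminus\{i,j\}$,
$$\lambda_i(e,C\cup\{j\})-\lambda_i(e,C)=\lambda_j(f,C\cup\{i\})-\lambda_j(f,C).$$
The right-hand side does not involve $e$. Therefore $\lambda_i(e,C)-\lambda_i(e,\emptyset)$ is the same for all edges $e$ crossing $h$. Among these edges, let $e_i$ minimize $\lambda_i(\cdot,\emptyset)$. Then
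$$\lambda_i(e,C)=\lambda_i(e_i,C)+\mu_i(e),$$
where $\mu_i(e)\ge0$ does not depend on $C$.

For $C\subseteq N$, let $\rho_C$ be the profile in which voter $i$ reports $e_i^1$ if $i\in C$, and $e_i^0$ otherwise. Define $g_h$ by $F(\rho_C)-F(\rho_\emptyset)=g_h(C)v_h$. For $i\notin C$ we have $g_h(C\cup\{i\})-g_h(C)=\lambda_i(e_i,C)\ge 0$.

Do this for every wall, and put $G(\rho)=F(\rho)-\sum_hg_h(C_h(\rho))v_h$. When voter $i$ moves from $e^0$ to $e^1$ across $h$, the function $G$ changes by $\mu_i(e)v_h$, whatever the others report. Since $\Gamma_{\mathcal D}$ is a connected graph, $G$ is a sum of maps $\phi_i(R_i)$ with these increments. They are monotone. □

### 3.3 Every Onto Strategy-Proof Rule Is Voting by Issues

Now let $\mathcal D$ also be minimally rich. Then **no three alternatives are collinear**, since the middle one could never be a top. The next lemma shows how issues arise.

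**Lemma 3.3.** *Suppose that $\tau=\psi_1+\dots+\psi_k$, where each $\psi_j$ is monotone.*

*a) Each $\psi_j$ has the form $\pi_j\circ\tau$, and the non-constant maps $\pi_j$ form an issue system.*

*b) If an alternative $x$ equals $y_1+\dots+y_k$ with $y_j\in\psi_j(\mathcal D)$, then $y_j=\pi_j(x)$ for all $j$.*

**Proof.** Let $x=\sum_jy_j$ as in b). Take any $R$ with top $x$, represented by $u$. Then $\sum_ju(y_j)=u(x)=\sum_ju(\psi_j(R))$. By Lemma 2.3, $u(y_j)\le u(\psi_j(R))$, with equality only if $y_j=\psi_j(R)$. Hence $y_j=\psi_j(R)$ for all $j$.

Taking $y_j=\psi_j(R')$ for another order $R'$ with top $x$ shows that $\psi_j$ depends only on the top. This defines $\pi_j$ and proves b). Finally, $u(z)=\sum_ju(\pi_j(z))$ for all $z\in X$. By Lemma 2.3, the $j$th term is maximized only at the value $\pi_j(\tau(R))$. □

**Lemma 3.4.** *Let $F$ be onto and strategy-proof. There are monotone maps $\phi_i$, a set $B$ of walls, and for each $h\in B$ a committee $\mathcal W_h$ and a number $\ell_h>0$, such that*
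$$F(\rho)=\sum_{i\in N}\phi_i(R_i)+\sum_{h\in B:\ C_h(\rho)\in\mathcal W_h}\ell_hv_h . \tag{3.2}$$
*With $\beta_h(R)=s_h(R)\,\ell_hv_h$, we have*
$$\tau=\sum_{i\in N}\phi_i+\sum_{h\in B}\beta_h . \tag{3.3}$$
*For each wall, at most one summand in (3.3) ever changes along an edge crossing that wall.*

**Proof.** Start from (3.1) and fix a wall $h$. For an edge $e$ crossing $h$, write $\phi_i(e^1)-\phi_i(e^0)=\mu_i(e)v_h$. Choose any edges $e_1,\dots,e_n$ crossing $h$, and let each voter $i$ report one of the ends of $e_i$. The resulting outcomes lie on a line, so there are at most two of them. Thus the non-decreasing function
$$c(C)=g_h(C)+\sum_{i\in C}\mu_i(e_i)$$
takes at most two values, and $c(\emptyset)=0$.

Suppose first that $\mu_d(e)>0$ for some $d$ and $e$. Take $e_d=e$ and the other edges arbitrary. Adding $d$ to any coalition strictly raises $c$. So $c$ vanishes on the coalitions without $d$, and is constant on those containing $d$. It follows that $\mu_i$ vanishes on all edges crossing $h$ for $i\ne d$, and that $g_h(C_h(\rho))=g_h(N)s_h(R_d)$. We absorb the term $g_h(N)s_h(R_d)v_h$ into $\phi_d$, which remains monotone.

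Otherwise no $\phi_i$ changes across $h$, and $g_h=c$ takes at most two values. If $g_h=0$, we drop the term. If not, we put $h$ into $B$, with $\ell_h=g_h(N)$ and $\mathcal W_h=\{C:g_h(C)>0\}$.

This gives (3.2) and the last assertion. Since $F$ is unanimous by Lemma 2.1b), (3.3) follows. □

We can now prove the main result.

**Theorem 1.** *Let $\mathcal D$ be linearly connected and minimally rich. A rule is onto and strategy-proof if and only if it is voting by issues for some issue system for $\mathcal D$.*

**Proof.** Sufficiency is Lemma 3.1b). For necessity, apply Lemma 3.3 to (3.3). We obtain an issue system with one issue for each non-constant $\phi_i$, and one binary issue for each $h\in B$.

Formula (3.2) writes the alternative $F(\rho)$ as a sum of one value of each summand in (3.3). By Lemma 3.3b), these are the values of $F(\rho)$ on the issues. Thus the issue coming from $\phi_i$ is dictated by voter $i$. The issue coming from $h\in B$ takes the value $\ell_hv_h$ exactly when the voters whose tops have this value form a coalition in $\mathcal W_h$. □

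In particular, every onto strategy-proof rule depends only on the tops. If $|X|\ge3$ and the rule is not a dictatorship, there must be at least two issues.

We record one more consequence of Lemma 3.4. Every active wall either belongs to $B$ or is *owned* by the unique voter $i$ for whom $\phi_i$ changes across it. Along an edge $xy$ of the top graph, exactly one issue changes, and it changes by the vector $x-y$.

### 3.4 Anonymity, Majority Voting and Median Graphs

If all issues are binary, we regard $X$ as a subset of $\{0,1\}^k$. A graph is a *median graph* if any three vertices have a unique vertex lying on shortest paths between each two of them.

**Corollary 3.1.** *Let $\mathcal D$ be linearly connected and minimally rich.*

*a) For even $n$, an anonymous, onto and strategy-proof rule exists if and only if $\mathcal D$ has a binary issue system in which $X$ is closed under the coordinatewise minimum.*

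*b) For odd $n\ge3$, there is a strategy-proof rule that follows the majority whenever the voters have at most two distinct tops if and only if $\mathcal D$ has a binary issue system in which $X$ is closed under the coordinatewise majority of three points. In this case the top graph is a median graph.*

**Proof.** Suppose that such a rule exists, and take the issue system from the proof of Theorem 1. Applying the rule to two alternatives that differ on a given issue shows that no issue is dictated. It also shows that each committee is symmetric in a), and is simple majority in b).

a) A symmetric committee contains either all or none of the coalitions of size $n/2$. Exchanging the labels $0$ and $1$ where necessary, we may assume that it contains none. If half of the voters have top $x$ and the others have top $y$, the outcome is the minimum of $x$ and $y$. Conversely, the minimum of all tops is an anonymous instance of voting by issues.

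b) Three groups of sizes $(n-1)/2$, $(n-1)/2$ and $1$ produce the coordinatewise majority of their tops. So $X$ is closed under this operation. Each edge of the top graph changes one issue, and a direct path in $\Gamma_{\mathcal D}$ changes each issue at most once. Hence distance in the top graph is Hamming distance, and the graph is median.

Conversely, let $X$ be closed under majority. A critical pattern cannot have three or more entries. Otherwise, take three alternatives, each missing a different single entry; their majority would have the whole pattern. Since any two majorities intersect, Lemma 3.1 shows that majority voting on each issue is a strategy-proof rule. □

## 4 The Canonical Issues of a Convex Domain

The issues in Theorem 1 depend on the rule. We now show that, on a convex domain, a single system serves for all rules.

Let $\mathcal D$ be convex and minimally rich, with $\mathcal U$ as in Lemma 2.2. For $u\in\mathcal U$, let $Z(u)$ be the set of alternatives maximizing $u$. If $Z(u)$ spans an affine plane, we call it a *polygon* of $\mathcal D$. By minimal richness, its elements are the vertices of a convex polygon.

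A side of a polygon is *paired* if the polygon has another side that is parallel to it and equally long. Two walls are *linked* if they contain unpaired sides of a common polygon. A *class* is an equivalence class of active walls under the equivalence relation generated by linking.

**Lemma 4.1.** *The sides of every polygon are edges of the top graph. For each class $S$ there is a map $\pi_S\colon X\to V$ such that, for every edge $xy$ of the top graph,*
$$\pi_S(x)-\pi_S(y)=\begin{cases}x-y&\text{if the wall of } xy \text{ lies in }S,\\ 0&\text{otherwise.}\end{cases}$$

The proof is in the appendix. The maps $\pi_S\circ\tau$ are monotone, and after adding a constant to one of them their sum is $\tau$. By Lemma 3.3 they define an issue system, which we call *canonical*. If $S$ consists of a single wall, then $\pi_S\circ\tau$ is constant on each side of that wall, so the issue is binary.

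**Lemma 4.2.** *Let $F$ be onto and strategy-proof. The walls of the unpaired sides of any polygon are all owned by the same voter.*

**Proof.** Let $Z=Z(u)$ be a polygon. Use the issues from the proof of Theorem 1, and go once around $Z$. Each side changes exactly one issue, by its own vector. So the sides belonging to any one issue sum to zero.

If the sides belonging to an issue are all parallel, then there are either none or two of them, and these two are paired. This applies to every wall in $B$. Hence each unpaired side is owned by a voter, who owns at least three sides of $Z$.

Suppose that voters $i\ne j$ both own unpaired sides. Say that they own $p\ge3$ and $q\ge 3$ sides in total. Taken in cyclic order, the sides owned by $i$ form a convex polygon. So her issue takes $p$ values on $Z$, and likewise the issue of $j$ takes $q$ values. The pair of these two values changes $p+q$ times around $Z$. Thus at most $p+q$ pairs occur on $Z$.

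Now consider profiles whose tops all lie in $Z$. On each issue, the outcome has the value of some voter's top. Since $u$ vanishes on the side vectors, $u$ composed with any issue is constant on $Z$. So the outcome maximizes $u$, and lies in $Z$. But $i$ and $j$ dictate their issues, so all $pq$ pairs occur as outcomes. This contradicts $pq>p+q$. □

**Theorem 2.** *On a minimally rich convex domain, a rule is onto and strategy-proof if and only if it is voting by issues for the canonical issue system. Every class with more than one wall is dictated.*

**Proof.** Sufficiency is Lemma 3.1b). Let $F$ be onto and strategy-proof. By Lemma 4.2, each class is either owned entirely by one voter, or consists of a single wall in $B$.

The map $\phi_i$ changes along every edge of $\Gamma_{\mathcal D}$ exactly as the sum of the maps $\pi_S\circ\tau$ over the classes owned by $i$ does. So these two maps differ by a constant. The same holds for $\beta_h$ and $\pi_{\{h\}}\circ\tau$ when $h\in B$. By (3.3), all these constants sum to zero. Therefore (3.2) writes $F(\rho)$ as a sum of one value of each $\pi_S$, chosen by the owner or by the committee of $S$. Lemma 3.3b) completes the proof. □

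Together with Lemma 3.1a), this lists all onto strategy-proof rules on the domain. The list survives any enlargement of the domain that preserves single-peakedness.

**Corollary 4.1.** *Let $\mathcal D$ be convex and minimally rich. Let $\mathcal D'\supseteq\mathcal D$ consist of orders that are single-peaked over the canonical issues of $\mathcal D$. Then the onto strategy-proof rules on $\mathcal D'$ are exactly the instances of voting by these issues.*

**Proof.** These rules are unanimous and strategy-proof on $\mathcal D'$ by Lemma 3.1b). An onto strategy-proof rule $F$ on $\mathcal D'$ is unanimous, so by Theorem 2 it agrees on $\mathcal D^n$ with one of them, say $G$.

We show that $F=G$ by induction on the number of voters with orders outside $\mathcal D$. Let $i$ be such a voter. Under either rule, she can obtain $x$ if and only if she obtains it by reporting an order of $\mathcal D$ with top $x$. By induction, she can therefore obtain the same alternatives under $F$ and under $G$. Both rules select the best of these for her. □

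**Example 3 (The classical theorems).**

- For the set of all utility functions with $|X|\ge3$, every triple is a polygon. There is a single class, and we obtain the Gibbard–Satterthwaite theorem.
- For strictly concave utility functions on a line, there are no polygons. The issues are the cuts of the line, and we obtain Moulin's generalized median rules.
- For sums of strictly concave functions on a grid, all polygons are parallelograms. Corollary 4.1 gives the theorem of Barberà, Gul and Stacchetti (1993).
- For additive utility functions on a product, the issues are the factors, and factors with at least three elements are dictated. Corollary 4.1 gives the corresponding results for the full separable domain (Barberà, Sonnenschein and Zhou, 1991; Le Breton and Sen, 1999).

**Example 4 (A non-dictatorial pentagon).** Let $X$ consist of the points $(0,0)$, $(2,0)$, $(2,1)$, $(1,2)$, $(0,1)$, and admit all linear preferences. The two vertical sides are paired, and the other three sides are linked. One issue has the values *left*, *right* and *apex*. The other has the values *down* and *up*. The only critical pattern is (*apex*, *down*). So the onto strategy-proof rules are exactly those in which one voter dictates the first issue, and *down* is decided by a committee in which this voter has a veto.

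## 5 Condorcet Domains Revisited

A *Condorcet domain* contains no three orders whose restrictions to some triple are $xyz$, $yzx$ and $zxy$. It is *closed* if it contains the majority relation of each of its profiles with an odd number of voters. Both properties pass to restrictions $\mathcal D|_Y$.

A *structure of winning coalitions* $\mathcal W$ assigns a committee $\mathcal W_{xy}$ to each ordered pair of distinct alternatives, with $\mathcal W_{yx}=\mathcal W_{xy}^*$. We say that $x$ *beats* $y$ at $\rho$ if $\{i:xR_iy\}\in\mathcal W_{xy}$. Put $\mathcal V_{xy}=\{R\in\mathcal D:xRy\}$. The structure is *order preserving* if $\mathcal V_{xy}\subseteq\mathcal V_{zw}$ implies $\mathcal W_{xy}\subseteq\mathcal W_{zw}$.

We use the following result of Puppe and Slinko (2019, Section 6), which builds on Nehring and Puppe (2007). *If $\mathcal D$ is a closed Condorcet domain and $\mathcal W$ is order preserving, then at every profile the relation "beats" is an order in $\mathcal D$. The rule $F_{\mathcal W}$ that selects its top is strategy-proof.* They ask whether these rules are the only ones.

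### 5.1 Connected Condorcet Domains

On connected domains, the richness and range assumptions of Theorem 1 cost nothing.

**Proposition 5.1.** *Let $\mathcal D$ be connected, and let $F$ be strategy-proof with range $Y$, where $|Y|\geq 2$. Then $\mathcal D|_Y$ is connected and minimally rich. Hence $F$ is voting by issues on $Y$.*

**Proof.** Restrict a direct path to $Y$. The result reverses at most one pair at each step, and no pair twice. So $\mathcal D|_Y$ is connected. By Lemma 2.1b) we may assume that $Y=X$. Identify the alternatives with unit vectors.

Let $x\in X$. Since $F$ is onto and not constant, some voter's move along an edge $e$ changes the outcome between $x$ and another alternative $y$. The edge $e$ reverses the pair $\{x,y\}$. Move every other voter to the end of $e$ that ranks this pair as she does. By Lemma 3.2, the move along $e$ still changes the outcome by $\pm(x-y)$. So $x$ is the outcome of a profile consisting only of ends of $e$. Let $R$ be the end that prefers $x$ to $y$. Lemma 2.1a) gives $F(R,\dots,R)=x$, and Lemma 2.1b) gives $\tau(R)=x$. □

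**Theorem 3.** *Let $\mathcal D$ be a connected closed Condorcet domain. A rule with range $Y$ is strategy-proof if and only if it equals $F_{\mathcal W}$ for an order preserving structure on $\mathcal D|_Y$. The unanimous strategy-proof rules are exactly the rules $F_{\mathcal W}$ on $\mathcal D$.*

**Proof.** Only necessity needs proof, and we may assume $|Y|\ge2$. By Proposition 5.1, assume first that $Y=X$ and that $\mathcal D$ is minimally rich. Identify the alternatives with unit vectors, so that each wall is a single pair.

Let $\{x,y\}$ be an active wall. We claim that every edge crossing it changes the top. Some edge does, and its ends restrict to $xyz$ and $yxz$ for every third alternative $z$. If another edge crossed the wall while keeping the top $z$, its ends would restrict to $zxy$ and $zyx$. A direct path from the order with $xyz$ to the order with $zxy$ passes through an order with $xzy$. But $xzy$, $zyx$ and $yxz$ cannot coexist in a Condorcet domain. This proves the claim.

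Consequently $\tau=c+\sum_hs_hv_h$ for a constant $c$, the sum being over the active walls. Give each owned wall the committee dictated by its owner. Then (3.2) reads
$$F(\rho)=c+\sum_{h:\ C_h(\rho)\in\mathcal W_h}v_h .$$
By Lemma 3.3, the sides of the active walls depend only on the top, and together they determine it. Moreover, the side of $F(\rho)$ is decided by $\mathcal W_h$.

Let $\mathcal A$ be the family of sets $\mathcal V_{xy}$, where $xy$ is an edge of the top graph in either orientation. We have found a committee $\mathcal W(A)$ for each $A\in\mathcal A$, with dual committees for complementary sets. The orders with top $F(\rho)$ lie in $A$ if and only if $\{i:R_i\in A\}\in\mathcal W(A)$.

Suppose that $A\subseteq A'$ and $C\in\mathcal W(A)$. Give the voters in $C$ an order in $A$, and the others an order outside $A'$. The orders whose top is the outcome lie in $A$, and hence in $A'$. So $C\in\mathcal W(A')$. Thus $\mathcal W(A)\subseteq\mathcal W(A')$.

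It remains to extend these committees to all pairs. For distinct $z,w$, define
$$L_{zw}=\bigcup_{A\subseteq\mathcal V_{zw}}\mathcal W(A),\qquad M_{zw}=\bigcap_{A\supseteq\mathcal V_{zw}}\mathcal W(A),$$
where $A$ ranges over $\mathcal A$, and an empty intersection is $2^N$. Then $L_{zw}\subseteq M_{zw}$. Let $C\in\mathcal W_{zw}$ if at least two of the statements
$$C\in L_{zw},\qquad C\in M_{zw},\qquad 1\in C$$
hold. This is a committee, it grows with $\mathcal V_{zw}$, and it equals $\mathcal W(A)$ when $\mathcal V_{zw}=A$. Replacing $(z,w,C)$ by $(w,z,N\setminus C)$ negates all three statements and interchanges the first two. Hence $\mathcal W_{wz}=\mathcal W_{zw}^*$.

So $\mathcal W$ is an order preserving structure. The order that it produces at $\rho$ lies in the same sets of $\mathcal A$ as the orders with top $F(\rho)$. Therefore $F=F_{\mathcal W}$.

Finally, let $F$ be unanimous on an arbitrary connected closed Condorcet domain. Then $Y$ contains all tops, so restriction to $Y$ preserves tops. Regard the members of $\mathcal A$ as subsets of $\mathcal D$, and apply the same extension to all pairs in $X$. This gives $F=F_{\mathcal W}$ on $\mathcal D$. □

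### 5.2 Arbitrary Closed Condorcet Domains

Closed Condorcet domains need not be linearly connected, and a different argument is required. The hypothesis of the next theorem holds whenever the rule chooses only tops of orders in $\mathcal D$, as every rule $F_{\mathcal W}$ does.

**Theorem 4.** *Let $\mathcal D$ be a closed Condorcet domain, and let $F$ be a rule with range $Y$ such that $\mathcal D|_Y$ is minimally rich. Then $F$ is strategy-proof if and only if there is a structure of winning coalitions on $Y$ under which, at every profile $\rho$, the alternative $F(\rho)$ beats all other elements of $Y$. In this case, no coalition can misreport so as to make all its members better off.*

**Proof.** Consider the following property.

(P) If $F(\rho)=x$ and $F(\rho')=y\ne x$, then some voter $i$ has $xR_iy$ and $yR_i'x$.

If $F$ always selects a winner, then (P) holds, since every member of $\mathcal W_{xy}$ meets every member of $\mathcal W_{yx}$. Property (P) excludes manipulation by voters and by coalitions, because the voter it provides has changed her report and is worse off.

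Conversely, assume (P). Let $\mathcal W^0_{xy}$ consist of all supersets of the sets $\{i:xR_iy\}$, taken over the profiles with outcome $x$. By (P), every member of $\mathcal W^0_{xy}$ meets every member of $\mathcal W^0_{yx}$. So both are committees, and $\mathcal W^0_{yx}\subseteq(\mathcal W^0_{xy})^*$. Choose one orientation $(x,y)$ of each pair, and put $\mathcal W_{xy}=\mathcal W^0_{xy}$ and $\mathcal W_{yx}=\mathcal W_{xy}^*$. Then $F$ always selects a winner.

It remains to derive (P) from strategy-proofness. We may assume that $Y=X$. For each alternative $z$, fix $R_z\in\mathcal D$ with top $z$. Suppose that (P) fails for $\rho,\rho'$. Then $C=\{i:xR_i'y\}$ contains $\{i:xR_iy\}$.

Among the orders in $\mathcal V_{yx}$, let $Q_y$ have the fewest disagreements with $R_x$. Let $R\in\mathcal V_{yx}$. By closedness, the majority relation of $(R,Q_y,R_x)$ lies in $\mathcal V_{yx}$. It disagrees with $R_x$ exactly where both $R$ and $Q_y$ do. By minimality it equals $Q_y$. Hence $xRz$ implies $xQ_yz$ for every $z$. Define $Q_x\in\mathcal V_{xy}$ in the same way, with the roles of $x$ and $y$ exchanged.

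Write $G(R,R')$ for the outcome when the voters in $C$ report $R$ and the others report $R'$. Applying Lemma 2.1a) to $\rho$ and to $\rho'$ gives
$$G(R_x,Q_y)=x,\qquad G(Q_x,R_y)=y .$$
Put $z=G(R_x,R_y)$, and apply Lemma 2.1c) to the voters outside $C$. The order $Q_y$ does not rank $z$ above $x$, so $z\ne y$. Also, $R_y$ does not rank $x$ above $z$. For the voters in $C$ we find in the same way that $Q_x$ does not rank $z$ above $y$, so $z\ne x$, and that $R_x$ does not rank $y$ above $z$.

The restrictions to $\{x,y,z\}$ are therefore
$$R_x: xzy,\qquad Q_y: yxz,\qquad R_y: yzx,\qquad Q_x: xyz .$$
The restriction of $R_z$ is $zyx$ or $zxy$. In the first case $R_x,R_z,Q_y$ form a Condorcet cycle. In the second case $Q_x,R_y,R_z$ do. This is a contradiction. □

The structure in Theorem 4 cannot always be taken to be order preserving.

**Example 5 (A new rule on a maximal Condorcet domain).** Let
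$$\mathcal D=\{abcd,\ bdac,\ cadb,\ dcba\}.$$
These are exactly the orders satisfying
$$bRa\Leftrightarrow dRa\Leftrightarrow dRc\qquad\text{and}\qquad cRa\Leftrightarrow cRb\Leftrightarrow dRb .$$
So $\mathcal D$ is a closed Condorcet domain, and it is minimally rich. It has four different restrictions to each triple, and a fifth would create a cycle. The displayed equivalences involve only triples, so every larger Condorcet domain would satisfy them. Hence $\mathcal D$ is maximal. Maximal domains of this type were found by Danilov and Koshevoy (2013).

Let $n\ge2$, $H=\{i:bR_ia\}$ and $K=\{i:cR_ia\}$. Define
$$F(\rho)=\begin{cases}a&\text{if }H\ne N,\ K\ne N,\\ c&\text{if }H\ne N,\ K=N,\\ b&\text{if }H=N,\ K=\emptyset,\\ d&\text{if }H=N,\ K\ne\emptyset .\end{cases}$$
This rule is anonymous and onto. It selects the winner for the structure given by
$$\mathcal W_{ba}=\mathcal W_{ca}=\mathcal W_{da}=\mathcal W_{cb}=\mathcal W_{dc}=\mathcal W_{bd}=\{N\},$$
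so it is strategy-proof.

Suppose that $F=F_{\mathcal W'}$ for an order preserving $\mathcal W'$. At the profile $(dcba,bdac,\dots,bdac)$ the outcome is $d$. So the social order is $dcba$, and $c$ beats $a$. At $(cadb,abcd,\dots,abcd)$ the outcome is $a$, so $a$ beats $c$. But in both profiles voter 1 is the only voter who prefers $c$ to $a$. Hence $F$ is not one of the rules of Puppe and Slinko.

**Example 6 (The condition on the range is needed).** Let $\mathcal D=\{R,R'\}$ with $R=abcd$ and $R'=dbca$. For two voters, put
$$F(R,R)=a,\qquad F(R',R)=b,\qquad F(R,R')=c,\qquad F(R',R')=d .$$
This rule is strategy-proof. At $(R,R')$ it selects $c$ although both voters prefer $b$, so it does not select the winner for any structure of winning coalitions.

## Appendix: Remaining Proofs

**Proof of Lemma 2.1.** a) Change the orders one voter at a time. If voter $i$ changed the outcome from $x$ to $z\neq x$, strategy-proofness would give $xR_iz$ and $zR_i'x$, contrary to the assumption.

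b) The first statement follows from a). For the second, let $x$ be the $R$-best element of $Y$, and apply a) to any profile with outcome $x$.

c) Let the voters change their reports one at a time. No single change improves the outcome according to $R$. □

**Proof of Lemma 2.2.** Let $L$ be the linear span of the given convex set of utility functions, and let $V$ be the dual space of $L$. Identify each alternative $x$ with the evaluation $u\mapsto u(x)$. These points are distinct because some $u$ is injective. The space $L$ is now the space of linear functions on $V$.

The positive multiples of the given functions form a convex set with non-empty interior $\mathcal U$ in $L$. This set lies in the closure of $\mathcal U$, and small perturbations of an injective function represent the same order. Hence $\mathcal U$ induces the same domain.

Let $R,R'$ be neighbors. Represent them by points of $\mathcal U$ in general position, so that the segment joining them avoids the intersection of any two distinct hyperplanes of the form $\{u:u(x)=u(y)\}$. Every order met along the segment belongs to $\mathcal D$ and is between $R$ and $R'$. So the segment crosses only one hyperplane. Pairs that define the same hyperplane have parallel differences. □

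**Proof of Lemma 4.1.** The non-empty sets $\mathcal U_Z=\{u\in\mathcal U:Z(u)=Z\}$ are the relatively open faces of a polyhedral subdivision of $\mathcal U$. The codimension of $\mathcal U_Z$ is the affine dimension of $Z$. Thus the full-dimensional cells correspond to the alternatives, and the faces of codimension two correspond to the polygons.

Since no three alternatives are collinear, a face of codimension one corresponds to a pair. A generic short segment across it joins two neighbors whose tops are this pair. Conversely, the segment used in the preceding proof shows that every edge of the top graph arises in this way.

Let $Z$ be a polygon. A small loop around $\mathcal U_Z$ passes through the cells of the vertices of $Z$ in cyclic order. In particular, the sides of $Z$ are edges of the top graph.

Now fix a class $S$. To a walk in the top graph, assign the sum of those of its edge vectors whose walls lie in $S$. The map $\pi_S$ exists if this sum vanishes on every closed walk.

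A closed walk can be traced by a closed curve in $\mathcal U$. Since $\mathcal U$ is open and convex, the curve can be contracted to a point by a homotopy in general position. Such a homotopy avoids the faces of codimension at least three, and meets those of codimension two transversally in finitely many points. It therefore suffices to consider the walk around a single polygon.

Around a polygon, paired sides lie in the same wall and cancel. The unpaired sides consequently also sum to zero. They all belong to one class, so either all of them are counted or none is. In both cases the sum vanishes. □
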